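\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ONE}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{Relaxation Time for Random Causal Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local Monte Carlo dynamics of two-dimensional causal triangulations, in which timelike edges are flipped and vertices of degree four are inserted and deleted. For triangulations of a cylinder with a free exit boundary, at or below the critical weight, we prove that the relaxation time lies between $c\xi^2$ and $C\xi^2\log^2(2+\xi)$ sweeps. Here $\xi$ is the smaller of the height and the correlation length. The dynamical critical exponent is therefore equal to~$2$. The proof represents the triangulation as a composition of monotone graphs and transports discrete gradients along it.
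\end{abstract}

\section{Introduction}

In this paper we determine how fast the local Monte Carlo algorithm of two-dimensional Lorentzian quantum gravity comes to equilibrium. Causal triangulations were introduced in~\cite{AL}, and they have been simulated by local moves since~\cite{AAL}; the moves now in use are described in~\cite{BGL}. The equilibrium measure is well understood through a bijection with plane trees, see~\cite{DJW},\cite{SYZ}. Much less is known about the dynamics. The usual diffusive argument predicts that a local algorithm needs about $\xi^2$ sweeps when the correlation length is~$\xi$, see~\cite[Section 1.9]{dB}. That argument presupposes a fixed lattice, whereas here the lattice is the object being updated. We know of no earlier rigorous bound on the relaxation time of this chain.

We prove the prediction up to a logarithmic factor. On a cylinder of height~$T$ with a prescribed entrance and a free exit, the relaxation time satisfies
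\[
 c\,\xi^2\le\trel\le C\,\xi^2\log^2(2+\xi),
\]
where $\xi$ is the smaller of $T$ and the correlation length, and $c,C$ are absolute constants (Theorem~\ref{th:main}). The critical point is included: for the first $T$ strips of the uniform infinite causal triangulation, $\trel=T^{2+o(1)}$.

Each strip of the triangulation is the graph of a multivalued monotone map between two cycles. The effect of adding a vertex to one slice can be carried to the free boundary along the composition of these maps. Different paths in this flow interact whenever they meet. We use flips to spread the flow sideways, by a heavy-tailed kernel of logarithmic width, and this keeps its second moment bounded. In Section~\ref{sec:connection} we compare the result with what is known for other flip chains and say what it does not cover.

\section{Gibbs distributions on causal triangulations and local dynamics}\label{sec:model}

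We fix $T,L\in\N$ and $g\in[1/4,1/2]$. The letters $c,C$ denote positive absolute constants that may change from line to line.

A {\it causal triangulation} of height $T$ is a triangulation of $S^1\times[0,T]$ in which each {\it slice} $S_t=S^1\times\{t\}$, $t=0,\ldots,T$, is a cycle of $\ell_t\ge1$ edges, and each triangle has its base on one slice and its apex on an adjacent one. Loops and multiple edges are allowed. We take $\ell_0=L$, label the vertices of $S_0$, and identify triangulations related by an isomorphism preserving labels and orientation. The vertex set of $S_t$ is identified with $\Z/\ell_t\Z$; the choice of origin will play no role. Edges joining different slices are called {\it timelike}. For a triangulation $\tau$, we write $|\tau|$ for its number of triangles and $\tau_t$ for its part up to $S_t$.

{\it Strip} $t$ is a cyclic sequence of $\ell_t$ upward triangles, based on $S_t$, and $\ell_{t+1}$ downward triangles, based on $S_{t+1}$. The apex $p(w)$ of the downward triangle with base $(w,w+1)$ is the {\it parent} of $w$. Let $k_v$ be the number of children of $v\in S_t$. Given $\tau_t$, the choices of $\tau_{t+1}$ are in bijection with nonzero vectors $k=(k_v)$ of nonnegative integers, and $\ell_{t+1}=|k|=\sum_vk_v$. We put
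\[
 r_v=\min\{r\ge1:\ k_{v+r}>0\}.
\]
Then $v$ is the lower end of $k_v+1$ timelike edges: one to each of its children, and one to the first child of $v+r_v$.

The Gibbs distribution is
\[
 \pi(\tau)=\frac1Z\,\ell_T\,g^{|\tau|}.
\]
The factor $\ell_T$ corresponds to marking a point on the exit boundary, and $g=1/2$ is the critical weight. We define $\lambda\ge0$ and $\xi$ by
\[
 2g\cosh\lambda=1,\qquad \xi=\min\{T,1/\lambda\}.
\]
Thus $\xi\ge3/4$, and $1/\lambda$ is of order $(1-2g)^{-1/2}$. We also set
\[
 q_n=\cosh\bigl((n-\tfrac12)\lambda\bigr),\quad u_t=g\,\frac{q_{T-t-1}}{q_{T-t}},\quad m_t=\frac{u_t}{1-u_t},\quad m_{s,t}=\prod_{r=s}^{t-1}m_r.
\]
The following lemma is a form of the exact solution of~\cite{AL}.

\begin{lemma}\label{lm:markov}
For $t\ge1$, the law $\pi_t$ of $\tau_t$ is proportional to $\ell_t(u_{t-1}/g)^{\ell_t}g^{|\tau_t|}$. For $t<T$, the conditional law of $k$ given $\tau_t$ is
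\begin{equation}\label{eq:P}
 P(k)=\frac{|k|}{m\ell}\,Q(k),\qquad Q(k)=(1-u)^\ell u^{|k|},
\end{equation}
where $\ell=\ell_t$, $u=u_t$, $m=m_t$. Moreover, $1/16\le u_t\le1/2$, and
\begin{equation}\label{eq:m}
 e^{-2(t-s)/\xi}\le m_{s,t}\le Ce^{-2(t-s)/\xi},\qquad 0\le s\le t\le T.
\end{equation}
\end{lemma}
\bpf We have $q_0=q_1$ and $g(q_{n-1}+q_{n+1})=q_n$. Hence $u_{T-1}=g$, $u_{t-1}=g^2/(1-u_t)$, and $m_t=q_{T-t-1}/q_{T-t+1}$. The first two claims follow by backward induction from
\[
 \sum_k g^{\ell+|k|}\,|k|\,(u_t/g)^{|k|}=m_t\,\ell\,(u_{t-1}/g)^\ell.
\]
Next, $g^2\le u_t\le g$ and $e^{-2\lambda}\le m_t\le1$. This gives the lower bound in~\eqref{eq:m}, and also the upper bound if $\xi=T$. If $\xi=1/\lambda$, the upper bound follows from $m_{s,t}=q_{T-t}q_{T-t+1}/(q_{T-s}q_{T-s+1})$. \epf

Under $Q$ the coordinates are independent geometric variables with mean~$m$. It is useful to write
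\begin{equation}\label{eq:mixture}
 P=\frac1\ell\sum_{z\in S_t}P^z,\qquad P^z(k)=\frac{k_z}{m}Q(k).
\end{equation}
Under $P^z$ the coordinates are still independent, and only the law of $k_z$ has changed: $k_z-1$ is a sum of two independent geometric variables. So all moments of $k_v$ under $P$ are bounded by absolute constants, and $\ell_{t+1}-1$ is a sum of $\ell_t+1$ independent geometric variables. Given all the lengths, the vectors describing different strips are independent and uniform.

\begin{remark}
For $g=1/2$ we have $u_t=1/2$, and the parent map defines a critical Galton--Watson forest conditioned to survive. If also $L=1$, then $\pi$ is the law of the first $T$ strips of the uniform infinite causal triangulation of~\cite{DJW},\cite{SYZ}, up to conventions at the root.
\end{remark}

The dynamics runs in continuous time and uses the moves of \cite[Section~2.2]{BGL}.
\begin{enumerate}
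\item Each timelike edge separating an upward and a downward triangle is {\it flipped} at rate~$1$. This exchanges the two triangles in their strip.
\item At each edge $e$ of $S_t$, $1\le t\le T$, a vertex is {\it inserted} and joined to the apexes of the triangles based on $e$. The result is denoted by $\tau^e$. The rate is $\pi(\tau^e)/\pi(\tau)$, which is $g^2$ if $t<T$ and $g(\ell_T+1)/\ell_T$ if $t=T$. It lies in $[1/16,1]$.
\item Each inverse of an insertion is performed at rate $1$.
\end{enumerate}
One unit of time thus corresponds to one sweep. The jump rate is at most $C|\tau|$, so the chain does not explode. It is reversible with respect to $\pi$, with Dirichlet form
\[
 \Ec(f)=\frac12\,\E\sum_{\text{flips }\tau\to\tau'}\bigl(f(\tau')-f(\tau)\bigr)^2+\E\sum_e\frac{\pi(\tau^e)}{\pi(\tau)}\bigl(f(\tau^e)-f(\tau)\bigr)^2.
\]
Here $\E$ is expectation under $\pi$, and moves are counted with multiplicity. The {\it relaxation time}, or inverse spectral gap, is the least constant $\trel$ such that
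\[
 \Var f\le\trel\,\Ec(f)\quad\text{for all }f\in L^2(\pi).
\]
By truncation, it suffices to verify this inequality for bounded $f$.

\section{Fluctuations of the volume}

The volume $V=\ell_1+\ldots+\ell_T$ changes by at most one in a move, while its equilibrium fluctuations are large. This will give the lower bound.

\begin{lemma}\label{lm:volume}
$\Var V\ge c\,\xi^2\,\E V$.
\end{lemma}
\bpf Let $\mu_t=\E\ell_t$. By~\eqref{eq:mixture},
\[
 \E[\ell_{t+1}|\tau_t]=1+m_t(\ell_t+1),\qquad \Var(\ell_{t+1}|\tau_t)=m_t(1+m_t)(\ell_t+1).
\]
Since $m_t\ge1/15$, the mean of this conditional variance is at least $c\mu_{t+1}$. The martingale decomposition of $V$ gives
\[
 \Var V\ge c\sum_{t=1}^T\omega_t^2\mu_t,\qquad \omega_t=\sum_{s=t}^Tm_{t,s}\ge1.
\]
This suffices if $\xi<4$. Otherwise let $n=\lfloor\xi/4\rfloor$. By~\eqref{eq:m}, $\omega_t\ge cn$ for $t\le T-n$, and $\mu_t\ge\sum_{s=1}^tm_{s,t}\ge cn$ for $t\ge n$. Hence $\mu_{t+n}\le\mu_t+2n\le C\mu_t$ for $n\le t\le T-n$. As $T\ge4n$, we get $\E V\le C\sum_{t=1}^{T-n}\mu_t$, and the lemma follows. \epf

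\section{Poincar\'e inequality: first steps}\label{sec:first}

We now turn to the upper bound. Following the martingale method of~\cite{LY}, we reveal the strips one at a time. Fix a bounded function $f$ and let $f_t(\tau_t)=\E[f|\tau_t]$. For $1\le t\le T$ and $v\in S_t$, let $\tau_t^v$ be obtained from $\tau_t$ by an insertion at the edge $(v,v+1)$ of its top slice, and define
\[
 G_t(v)=f_t(\tau_t^v)-f_t(\tau_t).
\]
In this section we bound $\Var f$ in terms of $G_t$. The difficulty, dealt with afterwards, is that $G_t$ does not come from a local move of the whole triangulation: in $f_t(\tau_t^v)$, everything above $S_t$ is sampled anew.

For functions on a cycle we use the unnormalized Euclidean norm $\|\cdot\|$ and scalar product, and we write $\nabla h(v)=h(v+1)-h(v)$. Let $\eps_t$ be the expected sum of the squared increments of $f$ over all flips in strip $t$ (if $t<T$) and all insertions in $S_t$ (if $t\ge1$). Then
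\begin{equation}\label{eq:eps}
 \sum_{t=0}^T\eps_t\le16\,\Ec(f).
\end{equation}

For fixed $t<T$ and $\tau_t$ we use the notation of~\eqref{eq:P} and regard $f_{t+1}$ as a function $\varphi(k)$. With $\delta_v$ denoting the coordinate vectors, we put
\[
 \partial_v\varphi(k)=\varphi(k+\delta_v)-\varphi(k),\qquad F_v(k)=\varphi(k+\delta_v)-\varphi(k+\delta_{v+1}),
\]
\[
 D_v=\sum_kP(k+\delta_v)F_v(k)^2,\qquad D=\sum_{v\in S_t}D_v,
\]
where the sum defining $D_v$ includes $k=0$. The vectors $k+\delta_v$ and $k+\delta_{v+1}$ differ by a flip. The law of the triangulation above $S_{t+1}$ depends only on $\ell_{t+1}$ and is invariant under rotations, so $F_v$ is a conditional expectation of the increment of $f$ under this flip. Jensen's inequality and $P(k+\delta_v)\ge uP(k)$ give
\begin{equation}\label{eq:D}
 \E D\le\eps_t,\qquad E_PF_v^2\le16D_v.
\end{equation}
We will also use the identities
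\begin{equation}\label{eq:identities}
 G_{t+1}(w)=\partial_{p(w)}\varphi,\qquad \partial_v\varphi=\partial_{v+r_v}\varphi+\sum_{i=0}^{r_v-1}F_{v+i}.
\end{equation}

\begin{lemma}\label{lm:strip}
$\displaystyle \Var f\le C\sum_{t=1}^T\E\|G_t\|^2+C\sum_{t=0}^{T-1}\eps_t$.
\end{lemma}
\bpf Since $\Var f=\sum_{t<T}\E\Var(f_{t+1}|\tau_t)$, it is enough to show that
\begin{equation}\label{eq:one_strip}
 \Var_P\varphi\le C\bigl(E_P\|G_{t+1}\|^2+D\bigr).
\end{equation}

We first work under $P^z$, with expectation $E^z$. By the discrete Hardy inequality, a geometric variable $X$ with $u\le1/2$ satisfies $\Var h(X)\le C\,\E(h(X+1)-h(X))^2$. By tensorization, so does a sum of two independent such variables. Revealing the coordinates in the order $z,z+1,\ldots,z+\ell-1$, we obtain
\[
 \Var_{P^z}\varphi\le C\sum_vE^z\bigl(E^z[\partial_v\varphi\,|\,k_z,\ldots,k_v]\bigr)^2.
\]
Let $B_x=|F_x|+\ONE_{\{k_{x+1}>0\}}|\partial_{x+1}\varphi|$. By~\eqref{eq:identities},
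\[
 |\partial_v\varphi|\le\sum_{i=0}^{\ell-1}\ONE_{\{r_v>i\}}B_{v+i}.
\]
The event $\{r_v>i\}$ requires $k_{v+1}=\ldots=k_{v+i}=0$. This is impossible if one of these sites is $z$, and otherwise none of them has been revealed. Therefore
\begin{equation}\label{eq:r}
 P^z\{r_v>i\,|\,k_z,\ldots,k_v\}\le(1-u)^i.
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\[
 \bigl(E^z[\partial_v\varphi\,|\,k_z,\ldots,k_v]\bigr)^2\le C\sum_i(1-u)^{i/2}E^z[B_{v+i}^2\,|\,k_z,\ldots,k_v].
\]
We sum over $v$ and average over $z$. As $\|G_{t+1}\|^2=\sum_vk_v(\partial_v\varphi)^2$, the result is
\begin{equation}\label{eq:within}
 \frac1\ell\sum_z\Var_{P^z}\varphi\le C\,E_P\sum_xB_x^2\le C\bigl(E_P\|G_{t+1}\|^2+D\bigr).
\end{equation}

It remains to control the dependence on $z$. Put
\begin{equation}\label{eq:alpha}
 \alpha(z)=E^z\varphi-E_P\varphi=E_P\Bigl[\Bigl(\frac{\ell k_z}{|k|}-1\Bigr)\varphi\Bigr],
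\end{equation}
so that $\sum_z\alpha(z)=0$. Given $|k|=n$, the vector $k$ is uniform. By the covariance formula for this (Dirichlet-multinomial) law, $\langle\alpha,k\rangle$ has conditional mean zero and variance $n(n+\ell)\|\alpha\|^2/(\ell(\ell+1))$. Applying Cauchy--Schwarz to
\[
 \|\alpha\|^2=E_P\Bigl[\frac{\ell}{|k|}\langle\alpha,k\rangle(\varphi-E_P\varphi)\Bigr],
\]
and using $P\{|k|\ge2\}\ge u$, we find
\[
 \frac{\|\alpha\|^2}{\ell}\le\frac{1+\ell\,E_P|k|^{-1}}{\ell+1}\Var_P\varphi\le\Bigl(1-\frac u4\Bigr)\Var_P\varphi.
\]
Since $\Var_P\varphi$ is the sum of $\|\alpha\|^2/\ell$ and the left side of~\eqref{eq:within}, this proves~\eqref{eq:one_strip}. \epf

\section{Transport of the gradient}

Let $A_t(v,w)$ be the number of timelike edges between $v\in S_t$ and $w\in S_{t+1}$, and let
\[
 a_t=\frac{u_t\ell_t}{\ell_t+1}.
\]
The next lemma says that, up to errors controlled by the Dirichlet form, $G_t$ solves a linear equation and varies slowly along the slice.

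\begin{lemma}\label{lm:transport}
Define $R_T=G_T$, and define $R_t$ for $1\le t<T$ by
\begin{equation}\label{eq:transport}
 G_t=a_t\,\E[A_tG_{t+1}|\tau_t]+R_t.
\end{equation}
Then $\E\|R_t\|^2+\E\|\nabla G_t\|^2\le C\eps_t$ for $1\le t\le T$.
\end{lemma}
\bpf The case $t=T$ holds because $\E\|G_T\|^2=\eps_T$. Let $t<T$, and fix $\tau_t$ and $v\in S_t$. The top slice of $\tau_t^v$ has a new vertex $*$ between $v$ and $v+1$. We put a tilde over objects defined with $\tau_t^v$ in place of $\tau_t$.

Sample $\tilde k$ from $\tilde P$. Let $k^\circ$ be obtained from $\tilde k$ by handing all children of $*$ to $v$, and let $k$ be $k^\circ$ with the coordinate $*$ removed. Each $k$ arises from $k_v+1$ vectors $\tilde k$, and each of these has probability $\kappa P(k)$, where $\kappa=(1-u)\ell/(\ell+1)$. Therefore $G_t=R^1+R^2+Y$, where
\begin{align*}
 R^1(v)&=E_{\tilde P}\bigl[\tilde\varphi(\tilde k)-\tilde\varphi(k^\circ)\bigr],\\
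 R^2(v)&=\kappa\,E_P\bigl[(k_v+1)(\tilde\varphi(k^\circ)-\varphi(k))\bigr],\\
 Y(v)&=E_P\bigl[(\kappa(k_v+1)-1)\varphi\bigr].
\end{align*}

We begin with $R^1$. One passes from $\tilde k$ to $k^\circ$ by $\tilde k_*$ flips. The flip from $h+\delta_*$ to $h+\delta_v$ is used by exactly $h_v+1$ initial vectors $\tilde k$, each of probability $\tilde P(h+\delta_v)$. Hence
\[
 R^1(v)=-\sum_h\tilde P(h+\delta_v)(h_v+1)\tilde F_v(h),
\]
and $R^1(v)^2\le C\tilde D_v$ by Cauchy--Schwarz. Lemma~\ref{lm:markov} gives $\pi_t(\tau_t)\le16\pi_t(\tau_t^v)$, and the pair $(\tau_t^v,v)$ determines $(\tau_t,v)$. Summing, we get $\E\|R^1\|^2\le C\,\E D\le C\eps_t$.

The triangulation described by $(\tau_t^v,k^\circ)$ is obtained from the one described by $(\tau_t,k)$ by the insertion at $e=(v,v+1)$. This does not affect $S_{t+1}$, so
\[
 \tilde\varphi(k^\circ)-\varphi(k)=\E[f(\tau^e)-f(\tau)\,|\,\tau_{t+1}].
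\]
The Cauchy--Schwarz and Jensen inequalities give $\E\|R^2\|^2\le C\eps_t$.

Next we bound two gradients. Both vanish if $\ell=1$, so let $\ell\ge2$. Since $P(k+\delta_v)=P(k+\delta_{v+1})$, for any function $\theta$ we have
\[
 E_P\bigl[\theta(|k|)(k_v-k_{v+1})\varphi\bigr]=\sum_kP(k+\delta_v)\,\theta(|k|+1)(k_v+1)(k_{v+1}+1)F_v(k).
\]
The square of this expression is at most
\[
 D_v\,E_P\bigl[\theta(|k|)^2k_v^2(k_{v+1}+1)^2\bigr].
\]
For $\theta=1$, the last expectation is at most $C$. For $\theta(n)=\ell/n$, it is at most
\[
 \frac\ell m\,E_Q\Bigl[\frac{k_v^2(k_{v+1}+1)^2}{1+\nu}\Bigr]\le C,
\]
where $\nu$ counts the nonzero coordinates other than $v,v+1$. Here we used that $\nu$ is binomial and independent of $k_v,k_{v+1}$, with $E_Q(1+\nu)^{-1}\le1/((\ell-1)u)$. These two choices of $\theta$ show that
\begin{equation}\label{eq:gradients}
 \|\nabla Y\|^2\le CD,\qquad\|\nabla\alpha\|^2\le CD,
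\end{equation}
with $\alpha$ as in~\eqref{eq:alpha}. The first inequality, together with the bounds on $R^1$ and $R^2$, gives $\E\|\nabla G_t\|^2\le C\eps_t$.

Finally, we rewrite $Y$. Shifting the summation variable gives
\[
 E_P\bigl[(k_v+1)\partial_v\varphi\bigr]=E_P\Bigl[\Bigl(\frac{k_v(|k|-1)}{u|k|}-k_v-1\Bigr)\varphi\Bigr].
\]
Multiplying by $a_t$ and comparing with the definition of $Y$, we obtain
\[
 Y(v)=a_t\,E_P\bigl[(k_v+1)\partial_v\varphi\bigr]+R^3(v),\qquad R^3=\frac{\alpha}{\ell+1}.
\]
As $\alpha$ has zero sum, $\|\alpha\|\le\ell\|\nabla\alpha\|$, so $\|R^3\|^2\le CD$ by~\eqref{eq:gradients}. The description of the timelike edges at $v$ and~\eqref{eq:identities} give
\[
 (k_v+1)\partial_v\varphi=(A_tG_{t+1})(v)+\sum_{i=0}^{r_v-1}F_{v+i}.
\]
Thus $R_t=R^1+R^2+R^3+R^4$ with $R^4(v)=a_tE_P\sum_{i<r_v}F_{v+i}$. By~\eqref{eq:r} and~\eqref{eq:D},
\[
 |R^4(v)|\le4\sum_i(1-u)^{i/2}D_{v+i}^{1/2},
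\]
so $\|R^4\|^2\le CD$. The lemma follows from $\E D\le\eps_t$. \epf

\section{Monotone graphs and smoothed flows}\label{sec:flows}

The timelike edges of strip $t$, listed from left to right, form a closed staircase in $S_t\times S_{t+1}$, with one step for each triangle; see~\cite{DGK}. We view it as the graph of a multivalued monotone map and the triangulation as the composition of these graphs, as is done for plane trees in~\cite{Bakhtin}. The adjoint of~\eqref{eq:transport} pushes a function forward along this composition. In this section we add a smoothing step to that evolution and prove that its second moment is then under control.

For $1\le N\le\ell$, define an operator on functions on $\Z/\ell\Z$ by
\[
 \Delta_Nh(v)=\frac1{N^2}\sum_{x,y=0}^{N-1}h(v+x-y).
\]
It is a symmetric convolution operator and preserves the mean value, which we denote by $\bar h$. We have $\Delta_\ell h=\bar h$, and
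\begin{equation}\label{eq:sup}
 \Delta_Nh\le\frac\ell N\,\bar h\qquad\text{for }h\ge0.
\end{equation}
Given $\beta>0$, let $X$ be an exponential variable with rate $\beta$, let $N=\min\{\ell,\lceil\ell/X\rceil\}$, and let $H=H(\ell,\beta)$ be the average of $\Delta_N$ over $X$.

\begin{lemma}\label{lm:smoothing}
$\|h-Hh\|\le4\ell\beta\,\|\nabla h\|$.
\end{lemma}
\bpf At a frequency $\theta\in[-\pi,\pi]$, the Fourier multiplier of $I-\Delta_N$ lies between $0$ and $\min\{2,\theta^2(N-1)^2/2\}$. The probability that $N-1>x$ is at most $\ell\beta/x$. So the multiplier of $I-H$ is at most
\[
 \int_0^2\frac{\ell\beta|\theta|}{\sqrt{2y}}\,dy=2\ell\beta|\theta|\le4\ell\beta\,|e^{i\theta}-1|,
\]
and the lemma follows from Parseval's identity. \epf

Fix a starting time $s\in\{1,\ldots,T\}$ and set $M=240\log(2+\xi)$. For $t\ge s$ define
\[
 \gamma_t=\sum_{r=s}^t\frac1{(1+t-r)^3\,\ell_r},\qquad \beta_t=Me^{(t-s)/(2\xi)}\gamma_t,\qquad H_t=H(\ell_t,\beta_t).
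\]
These depend only on $\ell_s,\ldots,\ell_t$, and $\ell_t\beta_t\ge1$. The width $\ell_t\beta_t$ of the smoothing should be thought of as being of order $M$; the remaining factors take care of abrupt changes of length and of times $t-s$ larger than $\xi$. Given a function $j_s$ on $S_s$ determined by $\tau_s$, the {\it smoothed flow} is defined by
\begin{equation}\label{eq:flow}
 j_{t+1}=a_tA_t^*H_tj_t,\qquad s\le t<T.
\end{equation}

\begin{theorem}\label{th:flow}
For $s\le t\le T$,
\[
 \E\bigl[(\ell_t\beta_t)^2\|j_t\|^2\bigr]\le CM^2e^{-(t-s)/\xi}\,\E\|j_s\|^2.
\]
\end{theorem}

As in second moment computations for directed polymers (see, e.g., \cite{Bolthausen}), we follow the distance between two paths and keep track of their meetings. We need two lemmas. The first one describes a single strip with boundary lengths $\ell$ and $\ell'$. For $0\le x\le\ell$ and $0\le y\le\ell'$, put
\[
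 K(x,y)=\binom{x+y}{x}\binom{\ell-x+\ell'-y}{\ell-x}\Big/\binom{\ell+\ell'+1}{\ell}.
\]
Vandermonde's identity gives
\begin{equation}\label{eq:sums}
 \sum_{x=0}^{\ell}K(x,y)=1,\qquad\sum_{y=0}^{\ell'}K(x,y)=\frac{\ell'+1}{\ell+1}.
\end{equation}
For a function $\rho$ on $\Z/\ell\Z$, we define a function on $\Z/\ell'\Z$ by
\[
 \Kc\rho(d)=\sum_{\substack{0\le y\le\ell'\\ y\equiv d\ (\mathrm{mod}\ \ell')}}\ \sum_{x=0}^{\ell}\rho(x)K(x,y).
\]
The residue $0$ is counted twice on both sides. This reflects the fact that two paths that meet can leave in either order. We write $\Cc h(d)=\sum_vh(v)h(v+d)$ for the autocorrelation of $h$.

\begin{lemma}\label{lm:pairs}
Let $A$ be the matrix of a uniform strip with boundary lengths $\ell,\ell'$. Then for every fixed $h\ge0$,
\[
 \E\,\Cc(A^*h)\le\Gamma\,\Kc\,\Cc h,\qquad\Gamma=\binom{\ell+\ell'+1}{\ell}\Big/\binom{\ell+\ell'-1}{\ell'}.
\]
\end{lemma}
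\bpf The number $\Cc(A^*h)(d)$ is the sum of $h(v)h(v')$ over ordered pairs of timelike edges $(v,w)$, $(v',w')$ with $w'=w+d$. Such a pair cuts the strip into two linear sequences of triangles. Let the first sequence run from the first edge to the second, and let it be empty if the edges coincide. If it contains $x$ upward and $y$ downward triangles, then $v'=v+x$ and $y\equiv d$. The vertex $v$ and the two sequences determine the strip and the pair. For given $x,y$, the number of choices of the two sequences is at most the numerator of $K(x,y)$. The total number of strips is $\binom{\ell+\ell'-1}{\ell'}$. \epf

We write $\Kc_t,\Gamma_t$ for these objects when $\ell=\ell_t$ and $\ell'=\ell_{t+1}$. The second lemma is deterministic.

\begin{lemma}\label{lm:iteration}
For any positive integers $\ell_s,\ldots,\ell_T$, define $\rho_s=1$ and $\rho_{t+1}=\Kc_tH_t^2\rho_t$. Then
\[
 \rho_t\le4\Theta_t,\qquad\Theta_t=\prod_{r=s}^{t-1}\Bigl(1+\frac1{\ell_r}\Bigr)\Bigl(1+\frac1{\ell_{r+1}}\Bigr).
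\]
\end{lemma}
\bpf Let $\sigma_t=H_t^2\rho_t$, so that $\bar\sigma_t=\bar\rho_t$. We prove by induction that
\begin{equation}\label{eq:induction}
 \bar\rho_t\le\Theta_t,\qquad\sigma_t\le2\Theta_t.
\end{equation}
This suffices, because $\Kc_t1\le2$ by~\eqref{eq:sums}. Both inequalities hold at time $s$. Suppose that they hold at times $s,\ldots,t-1$. By~\eqref{eq:sums},
\[
 \bar\rho_t=\Bigl(1+\frac1{\ell_t}\Bigr)\frac{\ell_{t-1}\bar\sigma_{t-1}+\sigma_{t-1}(0)}{\ell_{t-1}+1}\le\Bigl(1+\frac1{\ell_t}\Bigr)\frac{\ell_{t-1}+2}{\ell_{t-1}+1}\,\Theta_{t-1}\le\Theta_t.
\]

To bound $\sigma_t$, we separate from $\Kc$ the operator
\[
 U\rho(y)=\frac{\ell'}{\ell'+1}\sum_{x=1}^{\ell}\rho(x)K(x,y),\qquad y=1,\ldots,\ell'.
\]
Both $U$ and $\Kc-U$ have nonnegative entries. By~\eqref{eq:sums}, $U$ increases neither the maximum nor the mean of a nonnegative function. Also by~\eqref{eq:sums}, the mean of $\Kc1$ is $1+1/\ell'$, and the mean of $U1$ is at least $\ell/(\ell+1)-1/(\ell'+1)$. So the mean of $(\Kc-U)1$ is at most $1/\ell+2/\ell'$. For $s<r\le t$, put $\zeta_r=(\Kc_{r-1}-U_{r-1})\sigma_{r-1}$. Since $1/\ell_{r-1}+2/\ell_r\le8\gamma_r$, the induction hypothesis gives
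\begin{equation}\label{eq:source}
 \bar\zeta_r\le16\gamma_r\Theta_t.
\end{equation}

Let $X_r$ be independent exponential variables with rates $\beta_r$, and let $N_r$ be the corresponding widths. If $X_r\le1$, then $N_r=\ell_r$. Therefore
\[
 H_r^2h=p_r\bar h+J_rh,
\]
where $p_r=\Pp\{X_r\le1\}$ and $J_r$ is the average of $\ONE_{\{X_r>1\}}H_r\Delta_{N_r}$. We obtain the recursion
\[
 \sigma_r=p_r\bar\rho_r+J_rU_{r-1}\sigma_{r-1}+J_r\zeta_r.
\]
Its solution is
\begin{equation}\label{eq:duhamel}
 \sigma_t=\eta_t+\sum_{r=s+1}^t(J_tU_{t-1})\cdots(J_{r+1}U_r)J_r\zeta_r,
\end{equation}
where $\eta_s=1$ and $\eta_r=p_r\bar\rho_r+J_rU_{r-1}\eta_{r-1}$. Since $J_r1=1-p_r$ and $\Theta_r$ is increasing, $\eta_t\le\Theta_t$.

Consider the $r$-th term of the sum in~\eqref{eq:duhamel}. For fixed $X_r,\ldots,X_t>1$, none of the operators in it increases the maximum or the mean. We apply~\eqref{eq:sup} at the index $x$ for which $X_x$ is smallest, using $\ell_x/N_x\le X_x$. The minimum of $X_r,\ldots,X_t$ has expectation $1/(\beta_r+\ldots+\beta_t)$. So~\eqref{eq:source} gives
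\begin{equation}\label{eq:sigma}
 \sigma_t\le\Theta_t+16\,\Theta_t\sum_{r=s+1}^t\frac{\gamma_r}{\beta_r+\ldots+\beta_t}.
\end{equation}

To estimate this sum, let $n=\lceil\xi\rceil$ and split the indices into blocks
\[
 I_i=\{r:\ s<r\le t,\ in\le r-s<(i+1)n\},\qquad i\ge0.
\]
Let $z$ be the last element of a nonempty block $I_i$. For $r\in I_i$ we have $\beta_r\ge Me^{i/2}\gamma_r$ and $\gamma_r\le(1+z-r)^3\gamma_z\le n^3\gamma_z$. Comparing with a telescoping sum of logarithms, we get
\[
 \sum_{r\in I_i}\frac{\gamma_r}{\gamma_r+\ldots+\gamma_z}\le1+\log\frac{\sum_{r\in I_i}\gamma_r}{\gamma_z}\le1+4\log n\le5\log(2+\xi).
\]
Thus the sum in~\eqref{eq:sigma} is at most $5\log(2+\xi)M^{-1}\sum_{i\ge0}e^{-i/2}\le1/16$, and~\eqref{eq:induction} follows. \epf

\bpf[Proof of Theorem~\ref{th:flow}] All operators in~\eqref{eq:flow} have nonnegative entries, so we may assume that $j_s\ge0$. Condition on $\tau_s$ and on all lengths. Then the operators $H_r$ are fixed, and the strips above $S_s$ are independent and uniform. We have $\Cc j_s\le\|j_s\|^2$, $\Cc(H_rh)=H_r^2\Cc h$, and $\Cc j_t(0)=\|j_t\|^2$. Lemmas~\ref{lm:pairs} and~\ref{lm:iteration} therefore give
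\begin{equation}\label{eq:conditional}
 \E\bigl[\|j_t\|^2\,\big|\,\tau_s,\ell_s,\ldots,\ell_T\bigr]\le4\|j_s\|^2\,\Theta_t\prod_{r=s}^{t-1}a_r^2\Gamma_r.
\end{equation}

By~\eqref{eq:P}, the transition probability from $\ell_r=\ell$ to $\ell_{r+1}=\ell'$ is
\[
 \binom{\ell+\ell'-1}{\ell'}\frac{\ell'}{m\ell}(1-u)^\ell u^{\ell'},\qquad u=u_r,\quad m=m_r.
\]
Multiplying it by $a_r^2\Gamma_r(1+1/\ell)(1+1/\ell')$, we obtain exactly
\[
 m\binom{\ell+\ell'+1}{\ell'}(1-u)^{\ell+2}u^{\ell'}.
\]
This is $m$ times the probability that a sum of $\ell+2$ independent geometric variables with mean $m$ equals $\ell'$. Let $\hat\E$ denote expectation for the Markov chain on $\{0,1,\ldots\}$ with these new transition probabilities, started from $\ell_s$. Then~\eqref{eq:conditional} implies
\[
 \E\bigl[(\ell_t\gamma_t)^2\|j_t\|^2\,\big|\,\tau_s\bigr]\le4m_{s,t}\|j_s\|^2\,\hat\E\bigl[(\ell_t\gamma_t)^2;\ \ell_s,\ldots,\ell_t\ge1\bigr].
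\]

Since $m_r\le1$, we have $\hat\E[\ell_{r+1}^2|\ell_r]\le(\ell_r+3)^2$. By Minkowski's inequality, $\hat\E[\ell_t^2|\ell_r]^{1/2}\le\ell_r+3(t-r)$. Applying the same inequality to the sum defining $\gamma_t$ gives
\[
 \hat\E\bigl[(\ell_t\gamma_t)^2;\ \ell_s,\ldots,\ell_t\ge1\bigr]^{1/2}\le\sum_{n\ge0}\frac{1+3n}{(1+n)^3}<5.
\]
The theorem now follows from~\eqref{eq:m} and the definition of $\beta_t$. \epf

\section{Relaxation}

We can now state and prove the main result.

\subsection{Main result}

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that for all $T,L\in\N$ and all $g\in[1/4,1/2]$,
\[
 c\,\xi^2\le\trel\le C\,\xi^2\log^2(2+\xi).
\]
\end{theorem}

In particular, $\trel=T^{2+o(1)}$ as $T\to\infty$ at $g=1/2$. For $g<1/2$, the spectral gap stays bounded away from zero as $T,L\to\infty$. For $T\ge1/\lambda$, it equals $(1-2g)^{1+o(1)}$ as $g\uparrow1/2$.

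\begin{remark}
By~\eqref{eq:P}, $\pi(\tau)\ge e^{-C|\tau|}$. The total variation distance to $\pi$ after time $n$, starting from $\tau$, is at most $\pi(\tau)^{-1/2}e^{-n/\trel}$. So the chain started from any $\tau$ mixes within $C|\tau|\,\xi^2\log^2(2+\xi)$ sweeps.
\end{remark}

\subsection{Lower bound}

Flips do not change the volume, and each of the $V$ possible insertions increases it by one and has rate at most one. Hence $\Ec(V)\le\E V$, and Lemma~\ref{lm:volume} gives
\[
 \trel\ge\frac{\Var V}{\Ec(V)}\ge c\,\xi^2.
\]

\subsection{Upper bound}

Let $f$ be bounded, and recall the notation of Section~\ref{sec:first}. Fix $s\in\{1,\ldots,T\}$ and consider the smoothed flow with $j_s=G_s$. We have $\E\|G_s\|^2\le4\sup f^2\,\E\ell_s<\infty$, so all expectations below are finite by Theorem~\ref{th:flow}.

The operator $H_t$ is symmetric, and both $H_t$ and $j_t$ are determined by $\tau_t$. Therefore~\eqref{eq:transport} and~\eqref{eq:flow} give
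\[
 \E\langle j_t,G_t\rangle=\E\langle j_t,G_t-H_tG_t\rangle+\E\langle H_tj_t,R_t\rangle+\E\langle j_{t+1},G_{t+1}\rangle,
\]
where the last term is absent for $t=T$. We sum over $t=s,\ldots,T$ and use Lemma~\ref{lm:smoothing}, $\|H_tj_t\|\le\|j_t\|$, and $\ell_t\beta_t\ge1$:
\[
 \E\|G_s\|^2\le4\sum_{t=s}^T\E\Bigl[\ell_t\beta_t\|j_t\|\bigl(\|\nabla G_t\|+\|R_t\|\bigr)\Bigr].
\]
The Cauchy--Schwarz inequality, Theorem~\ref{th:flow} and Lemma~\ref{lm:transport} now yield
\[
 \bigl(\E\|G_s\|^2\bigr)^{1/2}\le CM\sum_{t=s}^Te^{-(t-s)/(2\xi)}\,\eps_t^{1/2}.
\]
Since $\sum_{n\ge0}e^{-n/(2\xi)}\le4\xi$, Young's inequality for convolutions gives
\[
 \sum_{s=1}^T\E\|G_s\|^2\le CM^2\xi^2\sum_{t=1}^T\eps_t.
\]
Combining this with Lemma~\ref{lm:strip} and~\eqref{eq:eps}, we conclude that
\[
 \Var f\le C\,\xi^2\log^2(2+\xi)\,\Ec(f).
\]
This completes the proof of Theorem~\ref{th:main}. \epf

\section{Connection to flip chains}\label{sec:connection}

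The rate of convergence of local dynamics has been studied for several other families of random triangulations and maps. Time there is usually counted in single moves. For triangulations of a convex $n$-gon, the mixing time is at least of order $n^{3/2}$~\cite{MRS} and at most $n^2$ up to logarithms~\cite{AFST}. For triangulations of the sphere there is a lower bound of order $n^{5/4}$~\cite{Budzinski}. For quadrangulations, \cite{CS} places the relaxation time between $n^{5/4}$ and $n^{11/2}$. Matching bounds are known for lattice triangulations of thin rectangles in the subcritical regime~\cite{CMSS}. In our model with $g=1/2$ and $L=1$, the mean volume is $n=T^2+2T$, and the chain makes order $n$ moves per unit time. So Theorem~\ref{th:main} says that relaxation takes $n^{2+o(1)}$ moves, which identifies the exponent for a critical ensemble.

Our upper bound is related to the method of multicommodity flows~\cite{Sinclair}. It differs in that the flow is signed and is built strip by strip, so that its energy can be computed from a pair of paths. We never compare the triangulation with a regular lattice. This matters because horizontal and vertical distances in critical causal triangulations have different orders of magnitude, see~\cite{CHN}.

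The theorem is unaffected if the rates are changed by bounded factors preserving reversibility. The lower bound also holds for any reversible dynamics that changes the volume by bounded amounts at total rate $O(V)$. No such algorithm can improve on the standard one by more than a factor of order $\log^2(2+\xi)$.

Two questions remain. First, we do not know whether the logarithm is necessary. In our proof it comes from the harmonic sum in~\eqref{eq:sigma}, which counts meetings of two paths. Second, the simulations in~\cite{AAL},\cite{BGL} use periodic time and constrain the volume, and those in~\cite{BGL} also exclude loops and multiple edges. Our argument relies on the explicit transition law~\eqref{eq:P} of the cylinder with a free exit, and it does not cover those ensembles.

\end{document}
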